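\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\Lo}[1]{\mathrm{Lo}(#1)}
\newcommand{\Up}[1]{\mathrm{Up}(#1)}

\begin{document}
\title[Sharp asymptotics for the genealogy of extremal particles]{Sharp asymptotics for the genealogy of\\ extremal particles of Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arguin, Bovier and Kistler proved that, for large $r$, Branching Brownian Motion is unlikely to have two particles near its front at time $t$ whose lines of descent separate during $(r,t-r)$. We determine the probability of this event up to a factor $1+o(1)$. It is of order $\log r/\sqrt r$, uniformly in $t>3r$. This is a special case of a single formula, which is uniform in the window of separation times and in the position of the particles. The formula shows that the dichotomy between early and late branching ends at depth $\frac1{2\sqrt2}\log r$ behind the front, and it gives the profile of the transition. At depth $\frac1{2\sqrt2}\log t$, the set of normalized overlaps converges to an explicit Cox process. The offspring law is only required to have an $L\log^2L$ moment, and this condition is necessary.
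\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Branching Brownian Motion (BBM), each particle moves as a standard Brownian motion during an exponential lifetime of mean one, and is then replaced by $k\ge1$ particles with probability $p_k$. Particles behave independently, and the system starts from one particle at the origin. We write $x_1(t),\dots,x_{n(t)}(t)$ for the positions at time $t$ and $(\mathcal F_t)$ for the natural filtration. We assume throughout that
\begin{equation}\label{moment}
\sum_k kp_k=2,\qquad \sum_k k(\log k)^2p_k<\infty .
\end{equation}
By McKean's representation \cite{mckean}, if $f$ takes values in $[0,1]$, then $u(t,x)=1-\E\prod_k\big(1-f(x-x_k(t))\big)$ solves the F-KPP equation
\begin{equation}\label{kpp}
u_t=\tfrac12u_{xx}+u-R(u),\qquad R(v):=\sum_kp_k\big[(1-v)^k-1+kv\big],
\end{equation}
with initial condition $f$. Bramson \cite{bramson,bramson_monograph} located the front, and hence the rightmost particle, at
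\[
m(t):=\sqrt2\,t-\frac3{2\sqrt2}\log t .
\]
Lalley and Sellke \cite{lalley_sellke} expressed the shape of the front through the derivative martingale
\[
Z(t):=\sum_{k\le n(t)}\big(\sqrt2t-x_k(t)\big)\ee^{-\sqrt2(\sqrt2t-x_k(t))}.
\]

We shall use the following facts, due in this generality to Kyprianou \cite{kyprianou} and to Yang and Ren \cite{yang_ren}. Almost surely $\sqrt2t-\max_kx_k(t)\to\infty$, and $Z(t)$ has a finite limit $Z$. This limit is almost surely positive under \eqref{moment}, and it vanishes if the second sum in \eqref{moment} diverges. For each $\tau>0$,
\begin{equation}\label{fixed}
Z=\sum_{k\le n(\tau)}\ee^{\sqrt2(x_k(\tau)-\sqrt2\tau)}Z^{(k)},
\end{equation}
where, given $\mathcal F_\tau$, the $Z^{(k)}$ are independent copies of $Z$. Finally,
\begin{equation}\label{wave}
U(x):=1-\E\exp\big(-Z\ee^{-\sqrt2x}\big)\quad\text{solves}\quad \tfrac12U''+\sqrt2U'+U-R(U)=0 .
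\end{equation}
This traveling wave satisfies $U(x)\sim x\ee^{-\sqrt2x}$ as $x\to\infty$; we recall the argument in Lemma \ref{lem_wave}. Here and below, $\sim$ means that the ratio tends to one. Equivalently,
\begin{equation}\label{tail}
1-\E\,\ee^{-\lambda Z}\sim\frac{\lambda}{\sqrt2}\log\frac1\lambda\qquad(\lambda\downarrow0).
\end{equation}

The genealogy is encoded in the \emph{overlap} $Q_t(i,j)$, the time at which the lines of descent of particles $i$ and $j$ separate, with $Q_t(i,i)=t$. Let $\Sigma_t(D):=\{i\le n(t):x_i(t)-m(t)\in D\}$. For offspring laws of finite variance and compact $D$, Arguin, Bovier and Kistler \cite[Theorem 2.1]{abk} proved that
\begin{equation}\label{abk}
\lim_{r\to\infty}\sup_{t>3r}\PP\big[\exists i,j\in\Sigma_t(D):Q_t(i,j)\in(r,t-r)\big]=0 .
\end{equation}
This dichotomy underlies the description of the limiting extremal process as a decorated Cox process \cite{abbs,abk_extremal}, and the analysis of its level sets by Cortines, Hartung and Louidor \cite{chl}. The genealogy of the extremes of branching random walks is treated by Mallein \cite{mallein}. For the planar Gaussian free field, Ding and Zeitouni \cite{ding_zeitouni} proved an analogue of \eqref{abk} in which the depth of the level set may grow like a small multiple of what is here $\log r$. Flath \cite{flath} found the size of the level sets of BBM at every diverging sublinear depth, and the overlap of a \emph{typical} pair in them. That result does not address the exceptional pairs which \eqref{abk} is about.

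The closest quantitative statement we know of is a prediction of Derrida and Mottishaw \cite{derrida_mottishaw}. They argue that two particles picked at the edge have normalized overlap $q\in(0,1)$ with density $(4\pi t)^{-1/2}(q(1-q))^{-3/2}$. Their argument rests on the picture of rare fluctuations at the tip, for which see also Mueller and Munier \cite{mueller_munier}. Rigorous rates for pairs sampled from the Gibbs measure at high temperature were obtained by Chataignier and Pain \cite{chataignier_pain}.

In this work we find an asymptotic equivalent of the probability in \eqref{abk}. It remains valid when $D$ is moved far behind the front or diffusively ahead of it, and when $(r,t-r)$ is replaced by other sets of times.

\section{Main results}

\subsection{The probability of an intermediate overlap}

From now on, $D\subset\R$ is a fixed Borel set which is bounded below and has positive Lebesgue measure. (For a null set, $\Sigma_t(D)$ is almost surely empty.) The set $D$ enters our results only through the constant $C_D\in(0,\infty)$ defined by
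\begin{equation}\label{CD}
\lim_{t\to\infty}\PP[\Sigma_t(y+D)=\emptyset]=\E\exp\big(-C_DZ\ee^{-\sqrt2y}\big),\qquad y\in\R;
\end{equation}
see Proposition \ref{prop_front} below. Thus $C_*:=C_{[0,\infty)}$ is the constant of Lalley and Sellke.

For $y\in\R$ and $I\subset(0,t)$, put $y_+:=\max(y,0)$ and
\begin{align}
A_t(y,I)&:=\big\{\exists i,j\in\Sigma_t(y+D):Q_t(i,j)\in I\big\},\notag\\
\lambda_t(y,I)&:=\frac{C_D}{2\sqrt\pi}\,\ee^{-\sqrt2y}\int_I\Big(\frac t{s(t-s)}\Big)^{3/2}\ee^{-y_+^2/(2s)}\dd s .\label{lambda}
\end{align}
Let $\cI(r,t)$ be the class of nonempty subsets of $[r,t-r]$ which are finite unions of intervals of length at least $r$. Whether the endpoints are included is immaterial.

\begin{teor}[Intermediate overlaps]\label{main}
Assume \eqref{moment} and fix $M\ge1$. As $r\to\infty$,
\begin{equation}\label{main_eq}
\PP[A_t(y,I)]=(1+o(1))\Big(1-\E\,\ee^{-\lambda_t(y,I)Z}\Big),
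\end{equation}
uniformly in $t\ge3r$, in $I\in\cI(r,t)$, and in
\[
-m(t)-\inf D\le y\le M\sqrt{\inf I}.
\]
If $I$ is an interval, the upper limit may be replaced by $M\sqrt{\sup I}$.
\end{teor}

The lower limit on $y$ only says that the target $m(t)+y+D$ lies to the right of the origin. The error in \eqref{main_eq} is a relative one, and $t$ may be arbitrarily large compared with $r$. The moment condition cannot be weakened: without it, $Z=0$ and the right side of \eqref{main_eq} vanishes. We make no claim for windows of bounded length, or for $y\gg\sqrt{\sup I}$.

For the window in \eqref{abk} we have
\begin{equation}\label{integral}
\int_r^{t-r}\Big(\frac t{s(t-s)}\Big)^{3/2}\dd s=\frac4{\sqrt r}\cdot\frac{t-2r}{\sqrt{t(t-r)}} .
\end{equation}
For $t>3r$ the last fraction lies between $1/\sqrt6$ and $1$, and it tends to $1$ as $t/r\to\infty$. Taking $y=0$ in Theorem \ref{main} and using \eqref{tail} gives the exact rate in \eqref{abk}.

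\begin{cor}[The exact rate]\label{cor_rate}
As $r\to\infty$, uniformly in $t>3r$,
\[
\PP\big[\exists i,j\in\Sigma_t(D):Q_t(i,j)\in(r,t-r)\big]\sim\frac{C_D}{\sqrt{2\pi}}\,\frac{t-2r}{\sqrt{t(t-r)}}\,\frac{\log r}{\sqrt r}.
\]
In particular, the supremum in \eqref{abk} is asymptotic to $C_D\log r/\sqrt{2\pi r}$.
\end{cor}

\subsection{The genealogy behind the front}

Taking $y=-v$ in Theorem \ref{main} and using \eqref{integral}, we see how far behind the front the dichotomy extends.

\begin{cor}[The critical depth]\label{cor_depth}
Let $r\to\infty$, with $t>3r$ and $0\le v\le m(t)+\inf D$ depending on $r$. Put $x:=v-\frac1{2\sqrt2}\log r$. Then $\PP[A_t(-v,(r,t-r))]$ tends to $0$ if and only if $x\to-\infty$, and to $1$ if and only if $x\to+\infty$. If $x$ is fixed and $t/r\to\infty$, it tends to
\[
1-\E\exp\Big(-\frac{2C_D}{\sqrt\pi}\,\ee^{\sqrt2x}Z\Big).
\]
\end{cor}

Since $I$ may be a union of intervals, the theorem also describes the whole set of overlaps at the depth where macroscopic ones first appear.

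\begin{cor}[The set of overlaps]\label{cor_cox}
Let $v=\frac1{2\sqrt2}\log t+x$, with $x$ fixed. As $t\to\infty$, the set
\[
\{0,1\}\cup\{Q_t(i,j)/t:\ i,j\in\Sigma_t(D-v)\}
\]
converges in law for the Hausdorff metric, jointly with $Z$, to $\{0,1\}\cup\mathcal P$. Given $Z$, the set $\mathcal P$ is a Poisson process on $(0,1)$ with intensity
\[
\frac{C_D}{2\sqrt\pi}\,\ee^{\sqrt2x}Z\,\frac{\mathrm dq}{(q(1-q))^{3/2}} .
\]
\end{cor}

When particles are selected by rank instead of position, $Z$ drops out.

\begin{cor}[The rightmost particles]\label{cor_rank}
Suppose that $p_2=1$. Let $r\to\infty$, $t/r\to\infty$ and $n\sim x\sqrt r\log r$, with $x>0$ fixed. The probability that no two of the $n$ rightmost particles at time $t$ have their overlap in $(r,t-r)$ tends to $\exp(-4\sqrt2\,C_*x)$.
\end{cor}

\subsection{Heuristics and method}

Formula \eqref{main_eq} can be read as follows. For fixed $y$, by \eqref{CD}, the number of ancestors of $\Sigma_t(y+D)$ at an intermediate time is roughly Poisson with mean $C_DZ\ee^{-\sqrt2y}$. Each of these lines behaves as if it split, independently of the others, at the rate $\frac1{2\sqrt\pi}(t/(s(t-s)))^{3/2}$, which is the density of Derrida and Mottishaw. One line therefore splits during $(r,t-r)$ with probability of order $r^{-1/2}$. The additional logarithm in Corollary \ref{cor_rate} appears because $Z$ has infinite mean.

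The proof takes a different route. The probability of $A_t(y,I)$ solves a heat equation with a potential and a source, and no second moment bound or inclusion-exclusion is needed to get there. The source is concentrated at the front, and the potential acts as a soft wall behind it. The constant $1/(2\sqrt\pi)$ comes from an exact identity for the traveling wave, Lemma \ref{lem_wave}, which holds for every offspring law satisfying \eqref{moment}.

Several ingredients have precedents. Linearized F-KPP equations were used for statistics of the tip and for overlaps in \cite{brunet_derrida,derrida_mottishaw}. The Feynman-Kac approach is Bramson's \cite{bramson_monograph}. Matching the Dirichlet heat equation ahead of the front with the traveling wave is the method of \cite{hnrr,nrr}.

We need one fact about the front itself. Put
\[
u(t,x):=\PP[\exists k\le n(t):x_k(t)\in x+D].
\]

\begin{prop}[The front]\label{prop_front}
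There is $C_D\in(0,\infty)$ such that, with $x_D:=\frac1{\sqrt2}\log C_D$,
\[
u(t,m(t)+x_D+z)\to U(z)\qquad(t\to\infty)
\]
locally uniformly in $z$. Moreover, there is a constant $a$ such that $u(t,m(t)+x_D+z)\le a(1+z_+)\ee^{-\sqrt2z}$ for all $t\ge1$ and $z\in\R$.
\end{prop}

This is a version of Bramson's theorem; see also A\"id\'ekon \cite{aidekon} for branching random walks under logarithmic moments. We include a proof in Section \ref{sec_front}, since we need it for general $D$ and under \eqref{moment} only. Section \ref{sec_tools} contains the tools, and Section \ref{sec_proofs} the proofs of Theorem \ref{main} and of Corollaries \ref{cor_cox} and \ref{cor_rank}. The letter $\kappa$ denotes positive constants which may change from line to line.

\section{Some properties of the wave and of killed Brownian motion}\label{sec_tools}

\subsection{The traveling wave}

Set
\[
S(v):=vR'(v)-R(v)=\sum_kp_k\,\PP[\mathrm{Bin}(k,v)\ge2].
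\]
The functions $R'$ and $S$ are continuous and nondecreasing on $[0,1]$, and they vanish at $0$. For $v>0$ we have $0<R(v)/v\le R'(v)\le2$, and we read $R(v)/v$ as $0$ at $v=0$. Since $R'(v)\le\sum_kkp_k\min(1,kv)$, condition \eqref{moment} gives
\begin{equation}\label{dini}
\int_0^\infty xR'(\ee^{-x})\dd x<\infty,\qquad\text{and by monotonicity}\quad x^2R'(\ee^{-x})\to0\quad(x\to\infty).
\end{equation}

\begin{lem}\label{lem_wave}
We have $U(x)\sim x\ee^{-\sqrt2x}$ as $x\to\infty$. The function $h(x):=-\ee^{\sqrt2x}U'(x)/\sqrt2$ is positive and solves $\frac12h''=R'(U)h$. It tends to $0$ at $-\infty$, satisfies $h(x)\sim x$ at $+\infty$, and
\begin{equation}\label{identity}
\int_\R h(z)\,\ee^{\sqrt2z}S(U(z))\dd z=\frac1{2\sqrt2}.
\end{equation}
Moreover, for every $a>0$, the function
\[
\Phi_a(z):=\ee^{\sqrt2z}S\big(\min\{1,a(1+z_+)\ee^{-\sqrt2z}\}\big)
\]
satisfies $\int(1+z_+)\Phi_a(z)\dd z<\infty$.
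\end{lem}

\begin{proof}
By \eqref{wave}, $\phi(x):=\ee^{\sqrt2x}U(x)$ solves $\phi''=q\phi$, with $q:=2R(U)/U$. So $\phi$ is convex, and it is increasing because $\phi(-\infty)=0$. Since $(\phi'/\phi)'=q-(\phi'/\phi)^2$ and $q\to0$ at $+\infty$, we have $\phi'/\phi\to0$. Hence $U(x)\le\ee^{-x}$ for large $x$, and \eqref{dini} gives $\int_0^\infty xq\dd x<\infty$ and $x^2q(x)\to0$.

For $x\ge0$, convexity gives $\phi(x)\le\kappa(1+x)\phi'(x)$, so $(\log\phi')'\le\kappa(1+x)q$. Thus $\phi'$ increases to a limit $\alpha\in(0,\infty)$, and $U(x)\sim\alpha x\ee^{-\sqrt2x}$. By \eqref{fixed},
\[
\E\,\ee^{-Z}=\E\prod_k\big(1-U(\sqrt2\tau-x_k(\tau))\big).
\]
The product converges almost surely to $\ee^{-\alpha Z}$ as $\tau\to\infty$, so $\alpha=1$.

Now $h=\phi-\phi'/\sqrt2$ is positive, since $U'<0$, and it has the stated behavior at $\pm\infty$. Its equation follows by differentiating \eqref{wave}. As $(R(v)/v)'=S(v)/v^2$,
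\[
\big(\phi'^2-\phi\phi''\big)'=-\phi^2q'=-2\ee^{2\sqrt2x}S(U)U'=2\sqrt2\,h\,\ee^{\sqrt2x}S(U).
\]
The function $\phi'^2-q\phi^2$ tends to $1$ at $+\infty$. It tends to $0$ at $-\infty$, because $0\le\phi'\le\sqrt2\phi$. This proves \eqref{identity}.

Finally, for a suitable $z_0$ we have $a(1+z)\ee^{-\sqrt2z}\le U(z-z_0)$ for all large $z$. The last assertion therefore follows from \eqref{identity} and the monotonicity of $S$.
\end{proof}

For $f:\R\to[0,1]$, let
\[
\mathcal S_\tau f(x):=1-\E\prod_{k\le n(\tau)}\big(1-f(x+\sqrt2\tau-x_k(\tau))\big)
\]
be the F-KPP evolution in the moving frame. By \eqref{fixed}, $\mathcal S_\tau U=U$. The next lemma transfers information from ahead of the front to the front, with relative errors. We write $B$ for a Brownian motion, started from $z$ under $\E_z$.

\begin{lem}\label{lem_relax}
Let $N\to\infty$ along a sequence, and let $f=f_N:\R\to[0,1]$ be measurable. Suppose that $\ee^{\sqrt2x}f(x)\le\kappa(x_++\log N)$ for all $x$, and that $\ee^{\sqrt2x}f(x)\sim x$ uniformly on $[\log^2N,N^{1/3}]$. Then, for each fixed $M'$,
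\[
\mathcal S_{\sqrt N}f(x)\sim U(x)\qquad\text{uniformly on }[-M',N^{1/4}].
\]
\end{lem}

\begin{proof}
For $a_k\in[0,1]$ put $\Pi(a):=1-\prod_k(1-a_k)$. This is the probability of a union of independent events. Hence $\Pi(a)\le\Pi(a')+\sum_k(a_k-a_k')_+$ and, by thinning, $\Pi(\vartheta a)\ge\vartheta\Pi(a)$ for $\vartheta\in[0,1]$. With the many-to-one formula and Girsanov's theorem, it follows that if $f_1\le(1+\varepsilon)f_2+g$ and $g\ge0$, then
\begin{equation}\label{subadd}
\mathcal S_\tau f_1(x)\le(1+\varepsilon)\mathcal S_\tau f_2(x)+\ee^{-\sqrt2x}\,\E_x\big[\ee^{\sqrt2B_\tau}g(B_\tau)\big].
\end{equation}
Let $g$ vanish on $[\log^2N,N^{1/3}]$ and equal $f+U$ elsewhere. Then \eqref{subadd} applies to $(f_1,f_2)=(f,U)$ and to $(U,f)$, with $\varepsilon=o(1)$.

The function $\ee^{\sqrt2x}g(x)$ has integral at most $\kappa\log^4N$ over $(-\infty,\log^2N]$, and it is at most $\kappa x$ for $x>N^{1/3}$. So for $\tau=\sqrt N$ and $x\le N^{1/4}$, the expectation in \eqref{subadd} is at most
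\[
\kappa N^{-1/4}\log^4N+\kappa\,\E_x\big[B_\tau;B_\tau>N^{1/3}\big]=o(1).
\]
It remains to note that $\ee^{\sqrt2x}U(x)$ is bounded away from zero on $[-M',\infty)$.
\end{proof}

\subsection{Brownian motion and a soft wall}

Let $\mathfrak p_T$ be the centered Gaussian density of variance $T$. For a bounded measurable potential $V\ge0$ on $[0,T]\times\R$, define
\[
K^V_T(z,x):=\mathfrak p_T(x-z)\,\E_z[\mathcal E_T\mid B_T=x],\qquad \mathcal E_s:=\exp\Big(-\int_0^sV(v,B_v)\dd v\Big).
\]
This kernel decreases with $V$ and satisfies the Chapman-Kolmogorov equation. Also $K^V_T(z,x)=K^{V^*}_T(x,z)$, where $V^*(s,\cdot):=V(T-s,\cdot)$.

Suppose that $W$ is a mild solution of $W_\sigma=\frac12W_{xx}-VW+J$, with $|W|,|J|\le\kappa\ee^{\sqrt2x}$. Then the Feynman-Kac formula reads
\begin{equation}\label{fk}
W(t,x)=\int W(0,z)K_{0,t}(z,x)\dd z+\int_0^t\!\!\int J(\sigma,z)K_{\sigma,t}(z,x)\dd z\dd\sigma ,
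\end{equation}
where $K_{\sigma,t}:=K^{V(\sigma+\cdot,\cdot)}_{t-\sigma}$.

Fix $c>0$ and a bounded nonincreasing $\cV:\R\to[0,\infty)$ with $\cV(0)\ge c$ and $\int_0^\infty x\cV(x)\dd x<\infty$. Put $\beta(s):=4\log(1+s)$. We consider two conditions on $V$:
\begin{align*}
\Lo\zeta:&\quad V(s,x)\ge c\quad\text{whenever }x\le\zeta-\beta(s);\\
\Up\zeta:&\quad V(s,x)\le\cV(x-\zeta-\beta(s))\quad\text{for all }s,x.
\end{align*}
Constants and error terms in this subsection depend on $c$ and $\cV$, but not on $V$.

We start with a wall that does not move. Let $k_T$ be the kernel of the potential $c\1_{\{x\le0\}}$. Let $q_T$ be the kernel of Brownian motion killed on $(-\infty,0]$, set to zero unless both arguments are positive. For $z,x>0$,
\begin{equation}\label{dirichlet}
q_T(z,x)=\mathfrak p_T(x-z)-\mathfrak p_T(x+z)=\sqrt{\frac2\pi}\,\frac{zx}{T^{3/2}}\,\ee^{-(z^2+x^2)/(2T)}\,\frac{\sinh(zx/T)}{zx/T}.
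\end{equation}
The first expression shows that $q_T$ is Lipschitz in $z$ with constant $\kappa x_+T^{-3/2}$, and symmetrically in $x$. In particular $q_T(z,x)\le\kappa z_+x_+T^{-3/2}$.

\begin{lem}\label{lem_flat}
For all $T>0$ and $z,x\in\R$,
\begin{equation}\label{flat}
k_T(z,x)\le q_T(z,x)+\kappa\frac{1+z_++x_+}{T^{3/2}},\qquad \int k_T(z,x)\dd x\le\kappa\frac{1+z_+}{\sqrt T}.
\end{equation}
If $V(s,y)\le g(y)$ for all $s$ and all $y>0$, then
\begin{equation}\label{flat_lower}
K^V_T(z,x)\ge q_T(z,x)-\kappa\frac{z_+x_+}{T^{3/2}}\int_0^\infty yg(y)\dd y .
\end{equation}
\end{lem}

\begin{proof}
The time that a bridge from $0$ to $0$ spends below zero is uniformly distributed (L\'evy). Hence $k_s(0,0)=(2\pi s)^{-1/2}(1-\ee^{-cs})/(cs)$. This is integrable in $s$ and at most $\kappa s^{-3/2}$.

For $z\ne0$, let $f_z(s)$ be the density of the hitting time of $0$ from $z$, multiplied by $\ee^{-cs}$ if $z<0$. Then $\int f_z\le1$ and $f_z(s)\le\kappa(1+z_+)s^{-3/2}$. Let $f_0:=\delta_0$. By the strong Markov property and the symmetry of $k_s$, the paths which visit $0$ contribute $(f_z*k_\cdot(0,0)*f_x)(T)$ to $k_T(z,x)$. In this convolution one of the three times is at least $T/3$, so it is at most $\kappa(1+z_++x_+)T^{-3/2}$. The other paths contribute at most $q_T(z,x)+\ee^{-cT}T^{-1/2}$. This proves the first bound.

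For the second, by monotonicity we may take $z\ge0$. The path avoids $0$ until time $T/2$ with probability at most $\kappa z/\sqrt T$. From $0$, it survives a further time $T/2$ with probability at most $\kappa/\sqrt T$, by the arcsine law.

For \eqref{flat_lower}, keep only positive paths and use $\ee^{-a}\ge1-a$. The loss is at most
\[
\int_0^T\!\!\int_0^\infty q_s(z,y)g(y)q_{T-s}(y,x)\dd y\dd s .
\]
For $s\le T/2$, use $q_{T-s}(y,x)\le\kappa yx_+T^{-3/2}$ and $\int_0^\infty q_s(z,y)\dd s\le2z_+$. The range $s\ge T/2$ is symmetric.
\end{proof}

Put
\[
P_s(z):=\E_z[\mathcal E_s],\qquad H_s(z)=H^V_s(z):=\E_z[(B_s)_+\mathcal E_s].
\]

\begin{lem}\label{lem_upper}
If $V$ satisfies $\Lo0$, then
\begin{equation}\label{one_sided}
P_s(z)\le\kappa\frac{1+z_++\beta(s)}{\sqrt s},\qquad H_s(z)+(1+\beta(s))P_s(z)\le\kappa(1+z_+).
\end{equation}
If $V$ satisfies $\Lo\zeta$ and $V^*$ satisfies $\Lo{\zeta'}$, then
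\begin{equation}\label{two_sided}
K^V_T(z,x)\le\kappa\big(1+(z-\zeta)_+\big)\big(1+(x-\zeta')_+\big)T^{-3/2}.
\end{equation}
\end{lem}

\begin{proof}
The bound on $P_s$ follows from \eqref{flat}, with the wall placed at $-\beta(s)$. Together with $P_s\le1$, it gives the bound on $(1+\beta(s))P_s$.

Let $h_0(x):=x+(2c)^{-1/2}$ for $x\ge0$ and $h_0(x):=(2c)^{-1/2}\ee^{\sqrt{2c}\,x}$ for $x\le0$. Then $h_0\in C^1$, $0\le h_0'\le1$, and $\frac12h_0''=c\1_{\{x\le0\}}h_0$ away from $0$. Put $Y_s:=B_s+\beta(s)$ and $G_s(z):=\E_z[h_0(Y_s)\mathcal E_s]$. By It\^o's formula, $G_s$ is absolutely continuous in $s$, and
\begin{equation}\label{ito}
\frac{\mathrm d}{\mathrm ds}G_s(z)=\beta'(s)\E_z[h_0'(Y_s)\mathcal E_s]-\E_z\big[\big(V(s,B_s)-c\1_{\{Y_s\le0\}}\big)h_0(Y_s)\mathcal E_s\big].
\end{equation}
The last expectation is nonnegative by $\Lo0$. Therefore
\[
H_s(z)\le G_s(z)\le h_0(z)+\int_0^s\beta'(v)P_v(z)\dd v\le\kappa(1+z_+).
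\]

For \eqref{two_sided}, cut $[0,T]$ into three equal parts. We have $V\ge c$ below the level $\max(\zeta,\zeta')-\beta(T)$. By \eqref{flat}, the kernel of the middle part, from $y$ to $y'$, is thus at most
\[
\kappa\big(1+(y-\zeta)_++\beta(T)\big)\big(1+(y'-\zeta')_++\beta(T)\big)T^{-3/2}.
\]
Since $\beta(T)\le\beta(T/3)+\kappa$, we conclude by applying \eqref{one_sided} to translates of $V$ and $V^*$.
\end{proof}

\begin{lem}\label{lem_harmonic}
Consider potentials which satisfy $\Lo0$ and $\Up0$.
\begin{enumerate}
\item[(i)] There is a function $\varepsilon(s)\to0$ such that $|H_{s'}(z)-H_s(z)|\le\varepsilon(s)(1+z_+)$ for all $s'\ge s$ and all $z$.
\item[(ii)] $H_s(z)\sim z$ as $z\to\infty$, uniformly in $s$ and $V$.
\item[(iii)] If $V_n(s,x)\to R'(U(x))$ pointwise and $s_n\to\infty$, then $H^{V_n}_{s_n}(z)\to h(z)$ for every $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $|G_s-H_s|\le\kappa(1+\beta(s))P_s$. So it suffices to bound both terms of \eqref{ito}, for large $s$, by $(1+z_+)$ times a fixed integrable function of $s$. For the first term this follows from \eqref{one_sided}. The second is at most
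\[
\E_z\big[\cV(B_s-\beta(s))\,h_0(B_s+\beta(s))\,\mathcal E_s\big].
\]
By \eqref{two_sided} with $\zeta'=-\beta(s)$, we have $K^V_s(z,y)\le\kappa(1+z_+)(1+y_++\beta(s))s^{-3/2}$. Use this bound on $\{B_s\le2\beta(s)\}$ and on $\{2\beta(s)<B_s\le\sqrt s\}$, and use $G_s(z)\le\kappa(1+z_+)$ on $\{B_s>\sqrt s\}$. The expectation is then at most
\[
\kappa(1+z_+)\Big[\frac{\beta(s)^3}{s^{3/2}}+\frac1{s^{3/2}}\int_0^{\sqrt s}y^2\cV(y/2)\dd y+\cV(\sqrt s/2)\Big].
\]
The bracket is integrable at infinity, because $\int_0^\infty y\cV(y)\dd y<\infty$.

(ii) For $s$ in a bounded range, this follows from $\Up0$ and $\cV(+\infty)=0$. Part (i) extends it to all $s$.

(iii) The limit $V_\infty:=R'(U)$ satisfies both conditions, and $H_s^{V_n}(z)\to H_s^{V_\infty}(z)$ for fixed $s$. By (i), it suffices to show that $H^{V_\infty}_s(z)\to h(z)$ as $s\to\infty$. By Lemma \ref{lem_wave}, $h$ is convex with $0\le h'\le1$, and $h(B_s)\mathcal E_s$ is a martingale for the potential $V_\infty$. For each $\varepsilon>0$ we have $|h(y)-y_+|\le\varepsilon y_++\kappa_\varepsilon$. Hence $|h(z)-H_s(z)|\le\varepsilon H_s(z)+\kappa_\varepsilon P_s(z)$, and \eqref{one_sided} finishes the proof.
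\end{proof}

\begin{prop}\label{prop_kernel}
Fix $z\in\R$ and $A>0$. Suppose that $V$ satisfies $\Lo0$ and $\Up0$, and that $V^*$ satisfies $\Lo{d-L}$ and $\Up d$, where $L\ge1$ and $|d|+L\le A\log T$. If $T\to\infty$, $\xi/L\to\infty$ and $\xi\le A\sqrt T$, then, uniformly in $V$,
\[
K^V_T(z,d+\xi)=\sqrt{\frac2\pi}\,\frac{\xi\,\ee^{-\xi^2/(2T)}}{T^{3/2}}\Big(H^V_{\sqrt T}(z)+o(1)\Big).
\]
\end{prop}

Note that $\xi$ may be much smaller than $\log T$. This is what will give the uniformity in $t$ in Theorem \ref{main}.

\begin{proof}
Let $\ell:=\sqrt T$ and $T':=T-2\ell$, and let $\bar K$ be the kernel over the time interval $[\ell,T-\ell]$. Then
\[
K^V_T(z,d+\xi)=\iint\bar K(y,d+\eta)\,\mu(\mathrm dy)\,\nu(\mathrm d\eta),
\]
where $\mu(\mathrm dy):=K^V_\ell(z,y)\dd y$ and $\nu(\mathrm d\eta):=K^{V^*}_\ell(d+\xi,d+\eta)\dd\eta$. By \eqref{one_sided},
\begin{equation}\label{masses}
\mu(\R)=O(T^{-1/4}\log T),\quad \nu(\R)=O(\xi T^{-1/4}\log T),\quad \int y_+\dd\mu=H^V_\ell(z)=O(1).
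\end{equation}
The potential $V^*(s,d+\eta)$ lies between $c\1_{\{\eta+L\le-\beta(s)\}}$ and $\cV(\eta-\beta(s))$. Lemma \ref{lem_harmonic}(ii) applies to the second of these, and to the first after a shift by $L$. Since $\xi+L\sim\xi$, we get
\begin{equation}\label{nu_moment}
\int\eta_+\dd\nu\sim\xi .
\end{equation}

Put $b:=T^{1/10}$. For large $T$ we have $|d|\le b$ and $c\1_{\{y\le-b\}}\le V(s,y)\le\cV(y-b/2)$. Apply \eqref{flat} with the origin moved to $-b$, and \eqref{flat_lower} with the origin moved to $b$. With the Lipschitz bounds on $q_{T'}$, this gives
\[
|\bar K(y,d+\eta)-q_{T'}(y,\eta)|\le\frac\kappa{T^{3/2}}\Big[y_+\eta_+\int_0^\infty v\,\cV(v+b/2)\dd v+b(y_++\eta_+)+b^2\Big].
\]
By \eqref{masses} and \eqref{nu_moment}, the integral of the right side against $\mu\otimes\nu$ is $o(\xi T^{-3/2})$.

On the set where $|y-z|\le T^{1/3}$ and $|\eta-\xi|\le T^{1/3}$, formula \eqref{dirichlet} gives
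\[
q_{T'}(y,\eta)=(1+o(1))\sqrt{2/\pi}\;y_+\eta_+\,T^{-3/2}\ee^{-\xi^2/(2T)} .
\]
The integral of $y_+\eta_+$ over the complement of this set is $o(1)$, since $\mu$ and $\nu$ are dominated by Gaussian laws of variance $\sqrt T$ centered at $z$ and $\xi$. The claim now follows from \eqref{masses} and \eqref{nu_moment}.
\end{proof}

\section{The probability of an intermediate overlap: proofs}\label{sec_proofs}

We prove uniform statements by arguing along an arbitrary sequence of admissible parameters with $r\to\infty$. Put
\[
\gamma(\sigma):=x_D-\frac3{2\sqrt2}\log\sigma,\qquad\text{so that}\qquad\ee^{\sqrt2\gamma(\sigma)}=C_D\,\sigma^{-3/2}.
\]

\subsection{An equation for the probability}

Fix $t$ and a finite union of intervals $I\subset(0,t)$. For $0\le\sigma\le t$, let
\[
w(\sigma,x):=\PP\big[\exists i,j\le n(\sigma):\ x_i(\sigma),x_j(\sigma)\in x+D,\ \ t-\sigma+Q_\sigma(i,j)\in I\big].
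\]
This is the probability of our event for a subtree born at time $t-\sigma$. We have $\PP[A_t(y,I)]=w(t,m(t)+y)$ and $w\le u$. Also $w=0$ for $\sigma\le t-\sup I$.

\begin{lem}\label{lem_equation}
The function $W(\sigma,x):=\ee^{\sqrt2x}w(\sigma,\sqrt2\sigma+x)$ is a mild solution of
\begin{equation}\label{eq_W}
W_\sigma=\tfrac12W_{xx}-VW+\1_I(t-\sigma)\,\ee^{\sqrt2x}S(u),\qquad
V:=\begin{cases}R'(u),&t-\sigma\in I,\\ R(w)/w,&t-\sigma\notin I,\end{cases}
\end{equation}
where $u$ and $w$ are evaluated at $(\sigma,\sqrt2\sigma+x)$. In particular $0\le V\le R'(u)$. Moreover, $w(t,\cdot)$ is nonincreasing on $[-\inf D,\infty)$.
\end{lem}

\begin{proof}
Condition on the first branching. Suppose that it produces $k$ children, and that a time $\sigma'$ remains. Call a child successful if it has a descendant in the target.

If $t-\sigma'\notin I$, the event occurs exactly when it occurs in one of the $k$ subtrees. Averaged over $k$, this has probability $\sum_kp_k(1-(1-w)^k)=2w-R(w)$.

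If $t-\sigma'\in I$, the event occurs when at least two children are successful, or when exactly one is and the event occurs in its subtree. This has probability
\[
S(u)+\sum_kp_kk(1-u)^{k-1}w=S(u)+(2-R'(u))w .
\]
The renewal equation for $w$ is therefore the mild form of $w_\sigma=\frac12w_{xx}+w-Vw+\1_I(t-\sigma)S(u)$. In the moving frame, this is \eqref{eq_W}.

For the monotonicity, let $-\inf D\le x<x'$. Regard $w(t,x')$ as a probability for a BBM started at $-x'$, with target $D$. Reflect each ancestral path in the point $-(x+x')/2$ until it first hits that point. This gives a BBM started at $-x$, on the same tree. A path of the first process which ends in $D$ has hit the mirror, so it has the same endpoint in the second process. Hence $w(t,x')\le w(t,x)$.
\end{proof}

\subsection{Ahead of the front}

Now let $I\in\cI(r,t)$, and let $\partial I$ be the set of endpoints of its components. Put
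\[
N:=\operatorname{dist}(I,\{0,t\})\ge r,\qquad\Theta:=\int_I(s(t-s))^{-3/2}\dd s .
\]
If $e\in\partial I$, $s\in I$ and $|s-e|\le r$, then $s(t-s)\le4e(t-e)$. Together with \eqref{integral}, this gives, for $r\ge16$,
\begin{equation}\label{endpoints}
\sum_{e\in\partial I}(e(t-e))^{-3/2}\le\frac{16\,\Theta}r,\qquad N^{-3/2}\le t^{3/2}\Theta\le4N^{-1/2}.
\end{equation}

\begin{prop}\label{prop_ahead}
Let $t'=t$ or $t'=t-\sqrt N$. For large $r$ and all $\xi\in\R$,
\begin{equation}\label{ahead_bound}
W(t',\gamma(t')+\xi)\le\kappa\,\Theta\,(\xi_++\log N).
\end{equation}
As $r\to\infty$, uniformly in $t$, in $I$ and in $\frac12\log^2N\le\xi\le2M\sqrt{\inf I}$,
\begin{equation}\label{ahead}
W(t',\gamma(t')+\xi)\sim\frac{C_D}{2\sqrt\pi}\,\xi\int_I\frac{\ee^{-\xi^2/(2s)}}{(s(t-s))^{3/2}}\dd s .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: adding a wall.} Outside $I$, the potential depends on the unknown $w$, and we have no lower bound for it. We therefore increase it, and compensate by a second source. That source will be controlled by $w\le1$ alone.

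Let $c:=R'(U(0))>0$. For $N\le\sigma\le t'$, set
\begin{align*}
\delta(\sigma)&:=2\log\big(1+\min\{\operatorname{dist}(t-\sigma,I),N\}\big),\\
\tilde V(\sigma,x)&:=\max\big\{V(\sigma,x),\ c\1_{\{x\le\gamma(\sigma)-\delta(\sigma)\}}\big\}.
\end{align*}
Let $K_{\sigma,t'}$ be the kernels of $\tilde V$. Since $W(N,\cdot)=0$, formula \eqref{fk} gives
\begin{equation}\label{duhamel}
W(t',\gamma(t')+\xi)=C_D\int_N^{t'}\frac{\mathrm d\sigma}{\sigma^{3/2}}\int(J_1+J_2)(\sigma,z)\,K_{\sigma,t'}\big(\gamma(\sigma)+z,\gamma(t')+\xi\big)\dd z .
\end{equation}
Here
\[
J_1:=\1_I(t-\sigma)\,\ee^{\sqrt2z}S(u),\qquad J_2:=\ee^{\sqrt2z}(\tilde V-V)\,w ,
\]
with all functions evaluated at the point $\gamma(\sigma)+z$ of the moving frame. By Proposition \ref{prop_front},
\begin{equation}\label{sources}
0\le J_1\le\Phi_a(z),\qquad 0\le J_2\le c\,\ee^{\sqrt2z}\1_{\{z\le-\delta(\sigma)\}} .
\end{equation}
The same proposition gives $\tilde V(\sigma,x)\le\cV(x-\gamma(\sigma))$, where $\cV(z):=R'(\min\{1,\kappa\ee^{-z}\})$ and $\kappa\ge1$ is large enough. By \eqref{dini}, $\cV$ has the properties required in Section \ref{sec_tools}.

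The function $\gamma$ is decreasing. Over a time $v$, it changes by at most $2\log(1+v)$, and so does $\delta$. Put $L:=2\log(1+N)$. Then the restriction of $\tilde V$ to $[\sigma,t']$ satisfies $\Lo{\gamma(\sigma)-\delta(\sigma)}$ and $\Up{\gamma(\sigma)}$. Its time reversal satisfies $\Lo{\gamma(t')-L}$ and $\Up{\gamma(t')}$. By \eqref{two_sided},
\begin{equation}\label{K_bound}
K_{\sigma,t'}\big(\gamma(\sigma)+z,\gamma(t')+\xi\big)\le\kappa\,\frac{\big(1+(z+\delta(\sigma))_+\big)(\xi_++\log N)}{(t'-\sigma)^{3/2}} .
\end{equation}

\emph{Step 2: the second source is negligible.} Let $g(\sigma):=\sigma^{-3/2}(1+t'-\sigma)^{-3/2}$. We use \eqref{sources}, together with \eqref{K_bound} when $t'-\sigma\ge1$ and with $\int K_{\sigma,t'}\dd z\le1$ otherwise. In the latter case $t-\sigma\notin I$. The contribution of $J_2$ to \eqref{duhamel} is thus at most
\[
\kappa(\xi_++\log N)\int_N^{t'}g(\sigma)j(\sigma)\dd\sigma,\qquad
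j(\sigma):=\begin{cases}\int J_2(\sigma,z)\dd z,&t-\sigma\in I,\\ \ee^{-\sqrt2\delta(\sigma)},&t-\sigma\notin I.\end{cases}
\]

If $t-\sigma\in I$, then $j(\sigma)\le\int_{-\infty}^0\ee^{\sqrt2z}(c-R'(u))_+\dd z$. This tends to zero uniformly in $\sigma\ge N$, by Proposition \ref{prop_front} and the choice of $c$. These times contribute $o(\Theta)$ to $\int gj$.

If $t-\sigma\notin I$, then
\[
j(\sigma)\le N^{-2\sqrt2}+\sum_{e\in\partial I}(1+|t-\sigma-e|)^{-2\sqrt2}.
\]
We have $\int g\le\kappa t^{-3/2}$ and, for $e\in\partial I$,
\[
g(\sigma)\le g(t-e)(1+|t-\sigma-e|)^{3/2},\qquad g(t-e)\le\kappa(e(t-e))^{-3/2}.
\]
Since $2\sqrt2-3/2>1$, it follows from \eqref{endpoints} that these times contribute at most $\kappa t^{-3/2}N^{-2\sqrt2}+\kappa\Theta/r=o(\Theta)$.

Altogether, $J_2$ contributes $o(\Theta)(\xi_++\log N)$ to \eqref{duhamel}.

\emph{Step 3: the first source.} Let $s=t-\sigma\in I$ and $T:=t'-\sigma$. Then $\delta(\sigma)=0$, and $T\sim s$ uniformly. By \eqref{sources}, \eqref{K_bound} and Lemma \ref{lem_wave},
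\begin{equation}\label{J1_bound}
\int J_1K_{\sigma,t'}\dd z\le\kappa(\xi_++\log N)s^{-3/2}.
\end{equation}
With Step 2, this proves \eqref{ahead_bound}.

Now let $\xi$ be in the range of \eqref{ahead}. The right side of \eqref{ahead} is then of order $\xi\Theta$. By \eqref{endpoints} and \eqref{J1_bound}, the times $s\in I$ within distance $\sqrt r$ of $\partial I$ contribute only $O(\xi\Theta/\sqrt r)$ to \eqref{duhamel}.

Consider any sequence of the remaining times $s\in I$. For fixed $v\ge0$, we eventually have $s-v\in I$, and $\gamma(\sigma+v)-\gamma(\sigma)\to0$. Proposition \ref{prop_front} and the choice of $c$ therefore give the pointwise limits
\[
\tilde V(\sigma+v,\gamma(\sigma)+x)\to R'(U(x)),\qquad J_1(\sigma,z)\to\ee^{\sqrt2z}S(U(z)).
\]
Apply Proposition \ref{prop_kernel} with the origin at $\gamma(\sigma)$ and $d=\gamma(t')-\gamma(\sigma)$. Its hypotheses hold because $|d|\le2\log(1+T)$ and $T\ge\frac12\inf I\ge N/2$. With Lemma \ref{lem_harmonic}(iii), we obtain for each $z$
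\[
K_{\sigma,t'}\big(\gamma(\sigma)+z,\gamma(t')+\xi\big)\sim\sqrt{2/\pi}\;h(z)\,\xi\,s^{-3/2}\ee^{-\xi^2/(2s)} .
\]
The bounds \eqref{sources} and \eqref{K_bound} justify dominated convergence. By \eqref{identity},
\[
\int J_1K_{\sigma,t'}\dd z\sim\sqrt{\frac2\pi}\cdot\frac1{2\sqrt2}\cdot\frac{\xi\,\ee^{-\xi^2/(2s)}}{s^{3/2}}=\frac1{2\sqrt\pi}\,\frac{\xi\,\ee^{-\xi^2/(2s)}}{s^{3/2}} .
\]
Since the sequence was arbitrary, this holds uniformly over the remaining times. Inserting it into \eqref{duhamel} proves \eqref{ahead}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The function $\lambda\mapsto1-\E\,\ee^{-\lambda Z}$ is increasing and concave, and vanishes at $0$. So multiplying $\lambda$ by $1+o(1)$ multiplies its value by $1+o(1)$. Put
\[
\theta:=\frac1{\sqrt2}\log\frac{t^{3/2}\Theta}{2\sqrt\pi},\qquad x:=y-x_D-\theta .
\]
By \eqref{endpoints}, $\theta=O(\log N)$. We first assume that $y\le M\sqrt{\inf I}$, and distinguish three ranges of $x$.

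\emph{The range $-M'\le x\le N^{1/4}$, with $M'$ fixed.} Let $t'=t-\sqrt N$ and
\[
f(z):=w\big(t',\sqrt2t'+\gamma(t)+\theta+z\big).
\]
Then
\[
\ee^{\sqrt2z}f(z)=\frac{2\sqrt\pi}{C_D\Theta}\,W(t',\gamma(t)+\theta+z).
\]
As $\gamma(t)-\gamma(t')\to0$, Proposition \ref{prop_ahead} shows that $f$ satisfies the hypotheses of Lemma \ref{lem_relax}. Since $I$ does not meet $[0,\sqrt N]$, the branching property gives
\[
\PP[A_t(y,I)]=\mathcal S_{\sqrt N}f(x)\sim U(x).
\]
In this range $y_+^2/N\to0$, so $\lambda_t(y,I)\sim\ee^{-\sqrt2x}$. This proves \eqref{main_eq}.

\emph{The range $x<-M'$.} Both sides of \eqref{main_eq} are nonincreasing in $y$; for the left side this is Lemma \ref{lem_equation}. By the previous case, both lie between $(1+o(1))U(-M')$ and $1$. Since $U(-M')\to1$ as $M'\to\infty$, formula \eqref{main_eq} holds uniformly for $x\le N^{1/4}$.

\emph{The range $x>N^{1/4}$.} We use \eqref{ahead} with $t'=t$ and $\xi=y-x_D$:
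\[
\PP[A_t(y,I)]=t^{3/2}\ee^{-\sqrt2y}\,W(t,\gamma(t)+\xi)\sim y\,\lambda_t(y,I).
\]
Here $\log(1/\lambda_t(y,I))=\sqrt2y+O(\log N)\sim\sqrt2y$. So \eqref{main_eq} follows from \eqref{tail}.

\medskip
It remains to treat an interval $I=(s_1,s_2)$ with $y\le M\sqrt{s_2}$. Passing to a subsequence, we may assume that $y/\sqrt{s_1}\to+\infty$, as the other case has been dealt with. Fix $0<\varepsilon\le1/(2M^2)$, and put
\[
I':=(\varepsilon y^2,s_2),\qquad I'':=(0,\varepsilon y^2].
\]
Then $\varepsilon y^2\le s_2/2\le t/2$. For large $r$ we have $I'\subset I\subset I'\cup I''$ and $I'\in\cI(r,t)$. By the first part of the proof, \eqref{main_eq} holds for $I'$.

The set $I'$ contains $(y^2/(2M^2),y^2/M^2)$. Hence
\[
\lambda_t(y,I')\ge\frac{\ee^{-\sqrt2y}}{\kappa y},\qquad
\lambda_t(y,I'')\le\frac{\kappa\,\ee^{-\sqrt2y}}y\int_0^\varepsilon v^{-3/2}\ee^{-1/(2v)}\dd v ,
\]
with $\kappa$ independent of $\varepsilon$. Thus $\lambda_t(y,I)/\lambda_t(y,I')$ is close to one when $\varepsilon$ is small. By \eqref{tail}, we also have $1-\E\,\ee^{-\lambda_t(y,I')Z}\ge\ee^{-\sqrt2y}/\kappa$. It is therefore enough to show that
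\begin{equation}\label{early}
\lim_{\varepsilon\to0}\limsup_{r\to\infty}\ \ee^{\sqrt2y}\,\PP[A_t(y,I'')]=0 .
\end{equation}

Take equation \eqref{eq_W} for $I''$, on the time interval $[t-\varepsilon y^2,t]$. On this interval $\gamma(\sigma)-\gamma(t)$ is bounded. Rewrite the equation with the potential $c\1_{\{x\le\gamma(t)\}}$, moving all other terms into the source. By Proposition \ref{prop_front}, the source at $\gamma(t)+z$ is then at most $\kappa t^{-3/2}\Phi(z)$, where $\Phi(z):=\Phi_{a'}(z)+\ee^{\sqrt2z}\1_{\{z\le0\}}$ and $a'$ is a constant. By \eqref{fk} and the symmetry of $k_v$,
\[
\ee^{\sqrt2y}\,\PP[A_t(y,I'')]\le\kappa\int\Phi(z)\int_0^{\varepsilon y^2}k_v(y-x_D,z)\dd v\dd z .
\]
Let $\pi(z)$ be the probability that Brownian motion started at $y-x_D$ hits $z$ by time $\varepsilon y^2$. By the strong Markov property and \eqref{flat}, the inner integral is at most
\[
\pi(z)\int_0^\infty k_v(z,z)\dd v\le\kappa\,\pi(z)\int_0^\infty\min\Big\{\frac1{\sqrt v},\frac{(1+z_+)^2}{v^{3/2}}\Big\}\dd v\le\kappa\,\pi(z)(1+z_+).
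\]
For fixed $z$, $\pi(z)$ tends to the probability that a standard Gaussian exceeds $\varepsilon^{-1/2}$ in absolute value. Since $(1+z_+)\Phi(z)$ is integrable, \eqref{early} follows by dominated convergence. This proves the theorem. \qed

\subsection{Proofs of the corollaries}

Corollaries \ref{cor_rate} and \ref{cor_depth} were deduced in Section 2. For the other two, we need to know that $Z$ in \eqref{main_eq} is the martingale limit of the same process.

\begin{lem}\label{lem_joint}
Let $r\to\infty$ and $I\in\cI(r,t)$, and suppose that $\lambda_t(y,I)\to\lambda\in(0,\infty)$. Then, for every bounded function $Y$ of the BBM,
\[
\E\big[Y;A_t(y,I)^c\big]\to\E\big[Y\ee^{-\lambda Z}\big].
\]
\end{lem}

\begin{proof}
By \eqref{endpoints}, $y\to-\infty$ and $|y|=O(\log t)$. Fix $\tau$, and put $y_k:=y+m(t)-m(t-\tau)-x_k(\tau)$. For $r>\tau$, the branching property gives
\[
\PP[A_t(y,I)^c\mid\mathcal F_\tau]=\prod_{k\le n(\tau)}\big(1-\PP[A_{t-\tau}(y',I-\tau)]\big)\Big|_{y'=y_k}.
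\]
We have $I-\tau\in\cI(r-\tau,t-\tau)$ and $\lambda_{t-\tau}(y_k,I-\tau)\to\lambda\,\ee^{\sqrt2(x_k(\tau)-\sqrt2\tau)}$. By Theorem \ref{main} and \eqref{fixed}, the product converges almost surely to $\E[\ee^{-\lambda Z}\mid\mathcal F_\tau]$. This proves the claim for $\mathcal F_\tau$-measurable $Y$. The general case follows by approximation in $L^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_cox}]
Fix $k\ge3$, and consider the cells $((l-1)/k,l/k)$ for $2\le l\le k-1$. If $J$ is a nonempty union of cells, then $tJ\in\cI(t/k,t)$ and
\[
\lambda_t(-v,tJ)=\frac{C_D}{2\sqrt\pi}\,\ee^{\sqrt2x}\int_J(q(1-q))^{-3/2}\dd q .
\]
By Lemma \ref{lem_joint} and inclusion-exclusion, the family of cells containing a normalized overlap converges in law, jointly with $Z$, to the family of cells which meet $\mathcal P$. Almost surely, each of the two random sets in the statement is within Hausdorff distance $1/k$ of the union of $\{0,1\}$ with the cells that it meets. Now let $k\to\infty$.
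\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_rank}]
Flath \cite[Theorem 1.1]{flath} proves, for binary branching, that if $v\to\infty$ and $v=o(t)$, then
\[
\frac{\#\Sigma_t([-v,\infty))}{\pi^{-1/2}\,v\exp\big(v\,m(t)/t-v^2/(2t)\big)}\to Z\quad\text{in probability.}
\]
For $b>0$, define $v_b$ by $\ee^{\sqrt2v_b}=b\sqrt r$. Then $\#\Sigma_t([-v_b,\infty))/n\to bZ/(\sqrt{8\pi}\,x)$ in probability. With $D=[0,\infty)$, we also have $\lambda_t(-v_b,(r,t-r))\to2C_*b/\sqrt\pi$.

Let $0<z_1<z_2$ and $F:=\{z_1<Z\le z_2\}$. Choose $0<b_1<\sqrt{8\pi}\,x/z_2$ and $b_2>\sqrt{8\pi}\,x/z_1$. On $F$, outside an event of vanishing probability, the set of the $n$ rightmost particles contains $\Sigma_t([-v_{b_1},\infty))$ and is contained in $\Sigma_t([-v_{b_2},\infty))$. Let $G$ be the event in the statement. By Lemma \ref{lem_joint}, all limit points of $\PP[G\cap F]$ lie between
\[
\E\big[\ee^{-2C_*b_2Z/\sqrt\pi};F\big]\qquad\text{and}\qquad\E\big[\ee^{-2C_*b_1Z/\sqrt\pi};F\big].
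\]
If $z_2/z_1$ is close to one, then $b_1Z$ and $b_2Z$ can be taken close to $\sqrt{8\pi}\,x$ on $F$. Summing over a fine partition of a large compact subinterval of $(0,\infty)$ gives $\PP[G]\to\exp(-4\sqrt2\,C_*x)$.
\end{proof}

\section{The position of the front}\label{sec_front}

The following proof uses only the results of Section \ref{sec_tools}.

\begin{proof}[Proof of Proposition \ref{prop_front}]
The function $u$ solves \eqref{kpp} with initial condition $\1_{-D}$. Hence $\psi(\sigma,x):=\ee^{\sqrt2x}u(\sigma,\sqrt2\sigma+x)$ solves
\[
\psi_\sigma=\tfrac12\psi_{xx}-\frac{R(u)}u\,\psi,\qquad\psi(0,x)=\ee^{\sqrt2x}\1_{-D}(x).
\]
Since $D$ is bounded below, $\psi(0,\cdot)$ is bounded and $\int(1+z_+)\psi(0,z)\dd z<\infty$. In particular $\psi\le\kappa$ at all times.

As before, we add a wall. Formula \eqref{fk} holds for $\psi$ with
\[
V:=\frac{R(u)}u+\1_{\{x\le-\beta(\sigma)\}},\qquad J:=\psi\,\1_{\{x\le-\beta(\sigma)\}}\le\ee^{\sqrt2x}\1_{\{x\le-\beta(\sigma)\}} .
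\]
We take $c=1$, and note that $V(\sigma,x)\le\cV(x):=R'(\min\{1,\kappa\ee^{-\sqrt2x}\})+\1_{\{x\le0\}}$. As $\beta$ is subadditive, the restriction of $V$ to $[\sigma,t]$ satisfies $\Lo{-\beta(\sigma)}$. Its time reversal satisfies $\Lo{-\beta(t)}$.

Let $t\ge2$. We use \eqref{two_sided}, and $\int K_{\sigma,t}\dd z\le1$ when $t-\sigma\le1$. This gives
\begin{equation}\label{dominate}
\begin{aligned}
K_{0,t}(z,x)&\le\kappa(1+z_+)\frac{x_++\log t}{t^{3/2}},\\
\int J(\sigma,z)K_{\sigma,t}(z,x)\dd z&\le\kappa\frac{x_++\log t}{(1+\sigma)^5(1+t-\sigma)^{3/2}}\le\frac\kappa{(1+\sigma)^{7/2}}\cdot\frac{x_++\log t}{t^{3/2}} .
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{psi_bound}
\psi(t,x)\le\kappa\,t^{-3/2}(x_++\log t).
\end{equation}

Fix $\sigma$ and $z$. Apply Proposition \ref{prop_kernel} with the origin at $-\beta(\sigma)$, with $d=\beta(\sigma)$ and $L=\beta(t)$, and with $\cV(\cdot-\beta(\sigma))$ in place of $\cV$. The potential does not depend on $t$, so by Lemma \ref{lem_harmonic}(i) the factor $H_{\sqrt T}$ converges. There is thus a number $\chi(\sigma,z)\ge0$ such that
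\[
\frac{t^{3/2}}xK_{\sigma,t}(z,x)\to\chi(\sigma,z)\qquad\text{uniformly for }\tfrac12\log^2t\le x\le2t^{1/3}.
\]
By the Markov property at time one, $H^V_s(z)\ge\ee^{-3}\,\E_z[H^{\cV}_{s-1}(B_1)]$. So Lemma \ref{lem_harmonic}(ii) shows that $\chi(0,z)>0$. By \eqref{two_sided}, \eqref{dominate} and dominated convergence, uniformly in the same range of $x$,
\begin{equation}\label{psi_limit}
\frac{t^{3/2}}x\psi(t,x)\to C_D:=\int\psi(0,z)\chi(0,z)\dd z+\int_0^\infty\!\!\int J\chi\dd z\dd\sigma\in(0,\infty).
\end{equation}

Define $x_D$ and $\gamma$ from this $C_D$. Put $t':=t-\sqrt t$ and $f(z):=u(t',\sqrt2t'+\gamma(t)+z)$, so that
\[
\ee^{\sqrt2z}f(z)=C_D^{-1}t^{3/2}\psi(t',\gamma(t)+z).
\]
By \eqref{psi_bound} and \eqref{psi_limit}, Lemma \ref{lem_relax} applies with $N=t$. It gives
\[
u(t,m(t)+x_D+z)=\mathcal S_{\sqrt t}f(z)\sim U(z)\qquad\text{uniformly on }[-M',t^{1/4}].
\]
This proves the convergence. It also proves the upper bound for $0\le z\le t^{1/4}$ and large $t$. For $z>t^{1/4}$ the bound follows from \eqref{psi_bound}, for $z<0$ from $u\le1$, and for bounded $t$ from $\psi\le\kappa$.
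\end{proof}

\end{document}
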